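\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\fA{\mathfrak{A}}
\newcommand\fS{\mathfrak{S}}
\newcommand\bm{{\mathbf{m}}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\fix{\operatorname{fix}}
\newcommand\biota{\bar{\iota}}
\newcommand\bkappa{\bar{\kappa}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Goldman-type theorems via symmetric braidings}
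\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Izumi's theorem that the group-subgroup subfactors of Frobenius groups, of sharply 3- and 4-transitive groups, and of $PSL_2(q)$ are characterized by their principal graphs. All cases follow from one criterion, in which a dimension count produces a symmetric braiding. The proof also covers the Suzuki groups, and it shows that the statement for $PSL_2(q)$ must allow a second group when $q=7$.
\end{abstract}

\section{Introduction}
Goldman \cite{G59} proved that a II$_1$ factor is a crossed product by $\Z_2$ over any of its subfactors of index 2. A \emph{Goldman-type theorem} draws a similar conclusion from the principal graph of an inclusion $M\supset N$. It finds a subfactor $R\subset N$, unique up to inner conjugacy, with
\begin{equation}\label{gs}
M=R\rtimes G\supset N=R\rtimes H,
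\end{equation}
where $G$ is a finite transitive permutation group acting outerly on $R$ and $H$ is a point stabilizer. Such theorems were proved for certain Frobenius groups in \cite{I92}, \cite{H95}, \cite{I97}, and for $\fA_5>\fA_4$ in \cite{IMPP15}.

The most general results are due to Izumi \cite{I24}. He treats all Frobenius groups, all sharply 3-transitive groups, $PSL_2(q)$ on the projective line, and the sharply 4-transitive groups $\fS_5$, $\fA_6$ and $M_{11}$. His proof is an induction along a chain of point stabilizers. At each step he builds the subfactor for the next smaller pair of groups, determines its principal graph, and shows that a certain automorphism preserves the subfactor $R$ obtained so far. This uses a cohomological criterion from \cite{IK02} and the classification of subfactors of index 4 and 5. For $M_{11}$ it also requires a long determination of fusion rules and a separate theorem on the dual principal graph of $M_{10}>M_9$.

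Here we obtain the whole group in one step. In each of these graphs every odd vertex has an endpoint attached to it. We show in Section 3 that if such endpoints, one for each odd vertex, span a fusion subcategory, then the category of $M$-$M$ sectors has a symmetric braiding. The Doplicher--Roberts theorem then gives $G$. It remains to check that the endpoints are closed under products. This takes a few lines for Frobenius groups (Theorem \ref{thmF}), and a few more for sharply 3-transitive groups and $PSL_2(q)$ (Theorem \ref{thmZ}). The three sharply 4-transitive groups are handled together by an inequality for a spectral measure (Theorem \ref{thm4}). These three theorems give Theorems 3.1, 4.1, 5.1, 6.1, 6.2 and 6.4 of \cite{I24}, and we use no result of that paper.

Our conclusions differ from those of \cite{I24} in two places. First, Theorem \ref{thmZ} includes the Suzuki groups, which are left open there. Second, $PSL_2(7)$ and $A\Gamma L_1(8)$ give different subfactors with the same principal graph, so the second group has to be added to \cite[Theorem 5.1]{I24} (see Remark \ref{seven}). We do not address Izumi's conjecture on sharply $k$-transitive groups for $k\geq5$.

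Several ideas are borrowed. The subcategory of endpoints and the use of dimension counting to find it appear in \cite{I24}, as does the factorization of $\sigma$ in Lemma \ref{low}. Lemma \ref{half} is a concrete form of the induced central algebra of Brugui\`eres and Natale \cite[Proposition 5.1]{BN11}. The normal subgroup in our uniqueness proof is the one familiar from \cite{IK02}. Ostrik's theorem on formal codegrees was used to exclude a principal graph in \cite[Section 6.5]{AMP}; we combine it with the averaging over Galois conjugates found in Burnside's theorem on zeros of characters.

\section{Preliminaries}
\subsection{Permutation groups}
Permutation groups are finite and faithful, and $\fix(g)$ is the number of fixed points of $g$. A transitive group is a \emph{Frobenius group} if its point stabilizer $H$ is non-trivial and acts freely on the remaining points. It is then of the form $K\rtimes H$ with a regular normal subgroup $K$, the Frobenius kernel, which is nilpotent by Thompson's theorem.

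We write $L(q)=PGL_2(q)$. For $q$ an even power of an odd prime, $M(q)$ is the other sharply 3-transitive group on the projective line over $\F_q$. The two-point stabilizer is abelian in $L(q)$ and non-abelian in $M(q)$. As in \cite{I24}, the following classical results serve only to name the groups that we find.

\begin{theorem}[{\cite[Chapter XI, Theorems 1.1 and 11.16, and Chapter XII]{HB}}]\label{groups}
Let $G$ be a 2-transitive group of degree $s+1$ in which only the identity fixes three points, and let $k$ be the order of a two-point stabilizer. Then one of the following holds:
\begin{itemize}
\item[(a)] $G$ is sharply 2-transitive, and $k=1$;
\item[(b)] $G=A\Gamma L_1(2^p)$ with $p$ prime, $s=2^p-1$, and $k=p$;
\item[(c)] $G=L(s)$ or $M(s)$, and $k=s-1$;
\item[(d)] $G=PSL_2(s)$ with $s$ odd, and $k=(s-1)/2$;
\item[(e)] $G$ is a Suzuki group $Sz(q)$, where $q\geq8$ is an odd power of 2, $s=q^2$, and $k=q-1$.
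\end{itemize}
The sharply 4-transitive groups of degree at least 5 are $\fS_5$, $\fA_6$ and $M_{11}$, of degrees 5, 6 and 11.
\end{theorem}

\subsection{Sectors and $Q$-systems}\label{sectors}
We work with properly infinite factors. The II$_1$ case follows in the usual way, by tensoring with $B(\ell^2)$ and cutting down by a projection in $R^G$. We identify a morphism with its sector, write $+$ for direct sums and $1$ for the identity sector, and put $\ip{\xi}{\xi'}=\dim\operatorname{Hom}(\xi,\xi')$. We write $\xi\prec\xi'$ when $\xi$ is contained in $\xi'$. Frobenius reciprocity is used freely.

Let $M\supset N$ be irreducible of finite index and finite depth, with inclusion map $\iota$. Let $\cC$ and $\cD$ be the unitary fusion categories generated by $\biota\iota$ and $\iota\biota$ respectively. The even vertices of the principal graph $\cG_{M\supset N}$ are the elements of $\Irr(\cC)$, with base point $1$. The odd vertices are the irreducible constituents $v$ of the sectors $\iota\xi$, and $\ip{\iota\xi}{v}$ edges join $\xi$ to $v$. The dimension function $d$ is the Perron--Frobenius vector of the graph.

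We use the standard description of subfactors by $Q$-systems \cite{L94}, \cite{M03}. The object $A=\iota\biota$ is a $Q$-system in $\cD$, with multiplication $\nabla$ and unit $\eta$. The odd vertices are the simple right $A$-modules in $\cD$. The functor $\xi\mapsto\iota\xi\biota$ identifies $\cC$ with the category of $A$-bimodules in $\cD$, with product $\otimes_A$. Under this identification $\xi\mapsto\iota\xi$ forgets the left action, and $\biota\iota$ is $A\otimes A$ with its two outer actions. The dimension in $\cC$ of a bimodule $V$ is $d_\cD(V)/d_\cD(A)$, so it does not depend on the actions. Finally, every irreducible $Q$-system in $\cD$ comes from a subfactor of $M$, unique up to inner conjugacy, and its $Q$-subsystems correspond to the intermediate subfactors.

\subsection{Group-subgroup subfactors}\label{model}
Suppose that \eqref{gs} holds for a transitive group $G$ on a set $X$, with $H=G_{x_0}$. We recall the following from \cite{KY92}. The category $\cD$ is $\Rep(G)$, and $A$ is the function algebra $C(X)$. Let $x_0,\dots,x_n$ represent the $H$-orbits in $X$, and put $H_j=H\cap G_{x_j}$. The odd vertices form a copy of $\widehat H$, the even vertices form $\widehat{H_0}\sqcup\dots\sqcup\widehat{H_n}$, and the edges are given by restriction from $H$ to $H_j$. A vertex $\xi\in\widehat{H_j}$ has $d(\xi)=[H:H_j]\dim\xi$, and $\biota\iota$ is the sum of the trivial representations of the $H_j$. The vertices in $\widehat{H_0}$ span a fusion subcategory $\cC_H\cong\Rep(H)$. If $\kappa$ is the inclusion map of $R$ into $N$, then $\kappa\bkappa$ is the regular representation in $\cC_H$.

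We denote this graph by $\cG_{(G,X)}$. The number of closed walks of length $2k$ at its base point is
\begin{equation}\label{walks}
\ip{(\biota\iota)^k}{1}=\frac1{|G|}\sum_{g\in G}\fix(g)^k .
\end{equation}
So the graph determines the distribution of $\fix$ on $G$, and with it $|X|$, $|G|$ and the degree of transitivity.

\begin{definition}
The inclusion $M\supset N$ is \emph{uniquely realized by} the transitive permutation group $G$ if \eqref{gs} holds for some subfactor $R\subset N$ with $R'\cap M=\C$, and if every subfactor with this property, for any transitive permutation group, is inner conjugate to $R$ in $N$.
\end{definition}

In the terms of \cite{I24}, a weak Goldman-type theorem for a graph says that every subfactor with that principal graph is uniquely realized by some group. A strong one says that the group is always the same.

\subsection{Three general theorems}
\begin{theorem}[{\cite{DR89}, \cite[Theorem 3.2]{Ga14}}]\label{DR}
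Every braiding on a unitary fusion category is unitary. If the braiding is symmetric, the category is unitarily equivalent, as a braided category, to $\Rep(G,z)$. Here $G$ is a finite group, $z$ is a central element with $z^2=e$, and $\Rep(G,z)$ is $\Rep(G)$ with the super symmetry for the grading defined by $z$.
\end{theorem}

The other two theorems are needed only in Section 6.

\begin{theorem}[{\cite[Corollary 3.10]{ILP98}}]\label{ILP}
Let $\rho$ be an irreducible endomorphism of $N$ with $d(\rho)<\infty$. Let $S$ be a self-conjugate set of irreducible constituents of $\rho\bar\rho$ with $1\in S$. Assume that a constituent of $\rho\bar\rho$ belongs to $S$ whenever it occurs in a product of two members of $S$. Then there is a subfactor $P$ between $\rho(N)$ and $N$ whose inclusion map $\kappa:P\to N$ satisfies $\kappa\bkappa=\sum_{\xi\in S}\ip{\rho\bar\rho}{\xi}\,\xi$.
\end{theorem}

The complex fusion algebra of $\cC$ acts on $\ell^2(\Irr(\cC))$ by left multiplication, with $\xi^*=\bar\xi$ and $\|\xi\|\leq d(\xi)$. Let $\tau$ be the faithful trace that takes the coefficient of $1$. Then $\tau=\sum_E f_E^{-1}\operatorname{Tr}_E$, where $E$ runs over the irreducible representations of the fusion algebra. The numbers $f_E$ are called the formal codegrees.

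\begin{theorem}[{\cite[Corollary 2.15]{O15}}]\label{Ost}
If all dimensions in $\cC$ are integers, then the formal codegrees are rational. In particular $\tau(e)\in\Q$ for every idempotent $e$ of the fusion algebra.
\end{theorem}

\section{A criterion for group-subgroup subfactors}
\begin{theorem}\label{crit}
Let $M\supset N$ be irreducible of finite index and finite depth, and let $s\geq2$ be an integer. Assume that $\biota\iota=1+\rho_1+\dots+\rho_n$ with irreducibles $\rho_j$ of dimension $s$, and that $\cC$ has a fusion subcategory $\cC_0$ with the following properties.
\begin{itemize}
\item[\rm(C1)] The map $\alpha\mapsto\iota\alpha$ is a bijection from $\Irr(\cC_0)$ onto the set of odd vertices.
\item[\rm(C2)] Every irreducible object outside $\cC_0$ has dimension in $s\Z$.
\end{itemize}
Then $M\supset N$ is uniquely realized by a transitive permutation group $G$, and $\cC_0=\cC_H$ for its point stabilizer $H$.
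\end{theorem}

We keep these assumptions throughout the section, and put $\rho_0=1$.

\begin{lemma}\label{count}
\begin{itemize}
\item[$(1)$] The category $\cC_0$ is generated by the irreducibles of $\cC$ of dimension less than $s$. In particular, no other fusion subcategory satisfies {\rm(C1)} and {\rm(C2)}.
\item[$(2)$] If $j\neq k$ and $\alpha\in\cC_0$, then $\ip{\rho_j\alpha}{\rho_k}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (C1) there is $\beta_j\in\cC_0$ with $\iota\rho_j=\iota\beta_j$, and then $d(\beta_j)=d(\rho_j)$.

(1) The irreducibles of dimension less than $s$ lie in $\cC_0$ by (C2). Since $\ip{\beta_j}{1}=\ip{\iota\rho_j}{\iota}>0$ and $d(\beta_j)\leq s$, every constituent of $\beta=\sum_j\beta_j$ has dimension less than $s$. Every odd vertex occurs in some $(\iota\biota)^k\iota=\iota\beta^k$, so $\beta$ generates $\cC_0$ by (C1).

(2) As $\ip{\rho_j\alpha}{\rho_k}=\ip{\rho_k\bar\alpha}{\rho_j}$, we may assume $k\geq1$. Let $a_j$ be the dimension of the largest subobject of $\bar\rho_j\rho_k$ that lies in $\cC_0$. By (C2), $a_j\in d(\rho_j)s+s\Z=s\Z$. Moreover
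\[
\sum_{j=0}^na_j=\sum_{\alpha\in\Irr(\cC_0)}d(\alpha)\ip{\iota\rho_k}{\iota\alpha}=d(\beta_k)=s .
\]
Since $a_k>0$, all the other $a_j$ vanish.
\end{proof}

We now regard $\cC$ as the category of $A$-bimodules in $\cD$. Condition (C1) says that forgetting the left action is an equivalence from $\cC_0$ to the category of right $A$-modules. Hence every right module $(V,r_V)$ has a unique left action $l_V$ that makes it a bimodule in $\cC_0$, and every right module map intertwines these left actions. For $x\in\cD$ we apply this to the free module $x\otimes A$ and define
\[
c_x=l_{x\otimes A}\circ(1_A\otimes1_x\otimes\eta):A\otimes x\to x\otimes A .
\]
Since the left and right actions commute,
\begin{equation}\label{free}
l_{x\otimes A}=(1_x\otimes\nabla)(c_x\otimes1_A).
\end{equation}

\begin{lemma}\label{half}
\begin{itemize}
\item[$(1)$] The morphism $c_x$ is natural in $x$, $c_1=1_A$, and $c_{x\otimes y}=(1_x\otimes c_y)(c_x\otimes1_y)$.
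\item[$(2)$] $c_x(\nabla\otimes1_x)=(1_x\otimes\nabla)(c_x\otimes1_A)(1_A\otimes c_x)$ and $c_x(\eta\otimes1_x)=1_x\otimes\eta$.
\item[$(3)$] $l_V=r_Vc_V$ for every bimodule $V$ in $\cC_0$. In particular $\nabla c_A=\nabla$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $f:x\to y$ the morphism $f\otimes1_A$ is a right module map, so it intertwines the left actions. This gives naturality. We have $c_1=1_A$ because the unit bimodule $A$ lies in $\cC_0$. The morphism $1_x\otimes l_{y\otimes A}$ identifies $(x\otimes A)\otimes_A(y\otimes A)$ with the right module $x\otimes y\otimes A$. The left action transported in this way is $(1_x\otimes l_{y\otimes A})(c_x\otimes1_y\otimes1_A)$. It equals $l_{x\otimes y\otimes A}$ because $\cC_0$ is closed under $\otimes_A$. Composing with the unit gives the formula.

(2) By \eqref{free}, these are the module axioms for $l_{x\otimes A}$ composed with the unit.

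(3) The action $r_V:V\otimes A\to V$ is a right module map, so $r_Vl_{V\otimes A}=l_V(1_A\otimes r_V)$. Compose with the unit again.
\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{square}
The morphism $c=c_A$ satisfies $c^2=1_{A\otimes A}$.
\end{lemma}

\begin{proof}
By parts (1) and (2) of Lemma \ref{half}, $c$ is compatible with $\nabla$ and $\eta$ in each of its two variables. So we can form the twisted tensor product algebra
\[
B=A\otimes A,\qquad \nabla_B=(\nabla\otimes\nabla)(1_A\otimes c\otimes1_A).
\]
The maps $i_1=1_A\otimes\eta$ and $i_2=\eta\otimes1_A$ are algebra homomorphisms from $A$ to $B$, and
\begin{equation}\label{ii}
\nabla_B(i_1\otimes i_2)=1_{A\otimes A},\qquad\nabla_B(i_2\otimes i_1)=c .
\end{equation}
Write ${}_aB_b$ for the $A$-bimodule $B$ with left action through $i_a$ and right action through $i_b$. Then ${}_1B_2$ is $\biota\iota$, and ${}_2B_2$ lies in $\cC_0$ by \eqref{free}. We claim that ${}_1B_1$ also lies in $\cC_0$.

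Decompose ${}_1B_2=\bigoplus_{j=0}^nV_j$ with $V_j\cong\rho_j$, and let $p_j$ be the projections. Multiplication gives a bimodule map ${}_1B_2\otimes_A{}_2B_2\to{}_1B_2$. By Lemma \ref{count}(2) it carries $V_j\otimes_A{}_2B_2$ into $V_j$. Thus each $V_j$ is a right ideal of $B$, and $\bigoplus_jV_j$ is also a decomposition of ${}_1B_1$ into bimodules.

The map $p_ji_1:A\to V_j$ is a bimodule map for this second structure. It is not zero, because $\nabla_B(p_ji_1\otimes i_2)=p_j$ by \eqref{ii}. So $V_j$, as a summand of ${}_1B_1$, contains the unit object of $\cC$. Its dimension in $\cC$ is still $d(\rho_j)\leq s$. Therefore all its irreducible constituents have dimension less than $s$, and the claim follows from (C2).

Lemma \ref{half}(3) for ${}_1B_1$ now says that $\nabla_B(i_1\otimes1_B)=\nabla_B(1_B\otimes i_1)c_B$. Compose with $1_A\otimes i_2$. Naturality gives $c_B(1_A\otimes i_2)=(i_2\otimes1_A)c$, so by \eqref{ii} the result is $1_{A\otimes A}=c^2$.
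\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
\emph{Existence.} Let $b_{k,l}:A^{\otimes k}\otimes A^{\otimes l}\to A^{\otimes l}\otimes A^{\otimes k}$ be the product of $kl$ copies of $c$ that moves the first $k$ factors past the last $l$. These morphisms satisfy the hexagon identities by construction. By Lemma \ref{half}(1), $b_{k,l}$ is a product of $k$ copies of $c_{A^{\otimes l}}$, so it is natural in the second variable with respect to all morphisms of $\cD$. By Lemma \ref{square}, $b_{k,l}=b_{l,k}^{-1}$, so it is natural in the first variable too. Every irreducible object of $\cD$ occurs in a tensor power of $A$. Hence the $b_{k,l}$ extend to a symmetric braiding on $\cD$, for which $A$ is commutative by Lemma \ref{half}(3).

By Theorem \ref{DR} we may identify $\cD$ with $\Rep(G,z)$. Then $A$ is a finite dimensional supercommutative $C^*$-algebra with an action of $G$. An odd element $a$ satisfies $a^*a=-aa^*$ and is therefore zero. So $A=C(X)$ for a $G$-set $X$. The action is transitive because $\ip A1=1$, and faithful because $A$ generates $\cD$. Write $X=G/H$.

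The $Q$-system $C(G)\supset C(G/H)=A$ gives a subfactor $R\subset N$ that is irreducible in $M$. The $R$-$R$ sectors of $M\supset R$ are the $C(G)$-bimodules in $\Rep(G)$, which form the category of $G$-graded spaces. They are thus automorphisms indexed by $G$, and $M=R\rtimes G$ by the characterization of crossed products \cite{PP86}, \cite{K89}. Since $C(G)\otimes_AC(G)$ is the sum of the automorphisms indexed by $H$, we have $N=R\rtimes H$.

\emph{Uniqueness.} Suppose that \eqref{gs} holds for $(R_i,G_i,H_i)$, $i=1,2$, with actions $\gamma^i$ and inclusion maps $\kappa_i:R_i\to N$. By Subsection \ref{model}, the orbits of $H_i$ other than the base point all have length $s$, and $\cC_{H_i}$ satisfies (C1) and (C2). So $\cC_{H_i}=\cC_0$ by Lemma \ref{count}(1), and $\kappa_1\bkappa_1=\kappa_2\bkappa_2$.

Choose an irreducible $\xi\prec\bkappa_1\kappa_2$. Then $\xi\bar\xi\prec\bkappa_1\kappa_2\bkappa_2\kappa_1=(\bkappa_1\kappa_1)^2$. Hence $\xi\bar\xi$ is a sum of automorphisms $\gamma^1_h$, with $h$ running over a subset $S$ of $H_1$. For $g\in G_1$ we use $\gamma^1_g\bkappa_1\biota=\bkappa_1\biota$ and $\bkappa_1\prec\xi\bkappa_2$ to get
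\[
\gamma^1_g\xi\prec\bkappa_1\biota\iota\kappa_2\prec\xi\bkappa_2\biota\iota\kappa_2=\sum_{g'\in G_2}\xi\gamma^2_{g'} .
\]
So $\gamma^1_g\xi=\xi\gamma^2_{g'}$ for some $g'$, and $\xi\bar\xi$ is invariant under conjugation by $\gamma^1_g$. Thus $S$ is a normal subset of $G_1$ inside $H_1$, and faithfulness gives $S=\{e\}$. It follows that $\xi$ is an isomorphism from $R_2$ onto $R_1$ with $\kappa_2=\kappa_1\xi$ as sectors. This means that $R_2=uR_1u^*$ for a unitary $u\in N$.
\end{proof}

\section{Goldman-type theorems for Frobenius groups}
Let $\bm=(m_0,\dots,m_l)$ be a tuple of positive integers with $m_0=1$, let $m=\sum_im_i^2$, and let $n\geq1$. The graph $\cG_{\bm,n}$ of \cite{I24} has even vertices $\alpha_0,\dots,\alpha_l,\rho_1,\dots,\rho_n$ and odd vertices $v_0,\dots,v_l$. The vertex $v_i$ is joined to $\alpha_i$ by one edge and to each $\rho_j$ by $m_i$ edges. The base point is $\alpha_0$. By Subsection \ref{model}, the principal graph of every Frobenius group has this form with $l\geq1$.

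\begin{theorem}\label{thmF}
Let $M\supset N$ be a finite index inclusion with $\cG_{M\supset N}=\cG_{\bm,n}$ and $l\geq1$. Then it is uniquely realized by a Frobenius group $G=K\rtimes H$ with $|K|=1+mn$ and $|H|=m$, and the irreducible representations of $H$ have degrees $m_0,\dots,m_l$.

If $n\leq3$, then $G$ is primitive, $K$ is elementary abelian, and the dual principal graph is also $\cG_{\bm,n}$. If $n=1$, then $G$ is sharply 2-transitive.
\end{theorem}

\begin{proof}
The graph gives $d(\alpha_i)=m_i$, $d(\rho_j)=m$ and $\biota\iota=1+\sum_j\rho_j$. Since $m_im_k<m$ for all $i,k$, the $\alpha_i$ span a fusion subcategory $\cC_0$. It satisfies (C1) and (C2) with $s=m$, so Theorem \ref{crit} applies. As $\cC_0\cong\Rep(H)$, the degrees of $H$ are the $m_i$ and $|H|=m$. The $n$ orbits of $H$ other than the base point have length $m$, so $H$ acts freely on them. Hence $G$ is a Frobenius group of degree $1+mn$, and it is sharply 2-transitive if $n=1$.

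Let $L$ be a proper non-trivial $H$-invariant subgroup of $K$. Then $|L|$ and $[K:L]$ are both congruent to $1$ modulo $m$. So $1+mn\geq(1+m)^2$, and $n\geq m+2\geq4$. For $n\leq3$ it follows that $G$ is primitive. The nilpotent group $K$ then has no proper non-trivial characteristic subgroup, so it is elementary abelian. The irreducible representations of $G$ are those of $G/K$ together with $n$ representations induced from $K$, each of which restricts to the regular representation of $H$. So the induction-restriction graph of $G>H$, which is the dual principal graph, is $\cG_{\bm,n}$.
\end{proof}

\section{Goldman-type theorems for sharply 3-transitive groups, $PSL_2(q)$ and $Sz(q)$}
We now allow $l=0$. The graph $\widetilde{\cG_{\bm,n}}$ is obtained from $\cG_{\bm,n}$ by attaching a new endpoint to each even vertex. Its even vertices are the new endpoints and the $v_i$, and its base point is the endpoint attached to $\alpha_0$. We write $(1^m)$ for the tuple of $m$ ones.

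\begin{theorem}\label{thmZ}
Let $M\supset N$ be a finite index inclusion.
\begin{itemize}
\item[$(1)$] If $\cG_{M\supset N}=\widetilde{\cG_{\bm,1}}$, then $q=m+1$ is a prime power. The inclusion is uniquely realized by $L(q)$ if $\bm=(1^m)$, and by $M(q)$ otherwise.
\item[$(2)$] If $\cG_{M\supset N}=\widetilde{\cG_{(1^m),2}}$, then $q=2m+1$ is a prime power. The inclusion is uniquely realized by $PSL_2(q)$, or else $q=7$ and it is uniquely realized by $A\Gamma L_1(8)$.
\item[$(3)$] If $\cG_{M\supset N}$ is the principal graph of $Sz(q)$ acting on $q^2+1$ points, then the inclusion is uniquely realized by $Sz(q)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{closed}
Assume that $\biota\iota=1+\sigma$ with $\sigma$ irreducible of dimension $s\geq2$, and that all dimensions in $\cC$ are integers. Put
\[
\Lambda=\{\alpha\in\Irr(\cC):d(\alpha)<s\},\qquad\Lambda_0=\{\alpha\in\Irr(\cC):d(\alpha)^2<s\}.
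\]
Assume that $\alpha\mapsto\iota\alpha$ is a bijection from $\Lambda$ onto the odd vertices, and that every even vertex outside $\Lambda$ equals $\sigma\alpha$ for some $\alpha\in\Lambda_0$. Then $\Lambda$ spans a fusion subcategory satisfying {\rm(C1)} and {\rm(C2)}.
\end{lemma}

\begin{proof}
Let $\cL$ be the class of direct sums of members of $\Lambda$. Both $\cL$ and $\Lambda_0$ are closed under conjugation, and we only have to show that $\cL\cL\subset\cL$. For $x,y\in\cL$ we have $\ip{\iota x}{\iota y}=\ip xy$, and so $\ip{x}{\sigma y}=0$. Therefore an object lies in $\cL$ if and only if it is orthogonal to $\sigma\alpha$ for all $\alpha\in\Lambda_0$. Since $\ip{xy}{\sigma\alpha}=\ip{x}{\sigma\alpha\bar y}$, we obtain
\[
\Lambda_0\bar y\subset\cL\quad\Longrightarrow\quad\cL y\subset\cL .
\]
The left side holds for $y\in\Lambda_0$, by comparing dimensions. So $\cL\Lambda_0\subset\cL$, and conjugation gives $\Lambda_0\cL\subset\cL$. Now the left side holds for every $y\in\cL$.
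\end{proof}

\begin{proof}[Proof of Theorem \ref{thmZ}]
For the graph $\widetilde{\cG_{\bm,n}}$ we have $\sigma=v_0$ and $s=1+mn$. The endpoint $\alpha_i'$ attached to $\alpha_i$ has dimension $m_i$, and those attached to the $\rho_j$ have dimension $m$. The other even vertices are $v_i=\sigma\alpha_i'$, and $m_i^2\leq m<s$. So Lemma \ref{closed} applies.

The point stabilizer of $Sz(q)$ is a Frobenius group with kernel of order $s=q^2$ and cyclic complement of order $q-1$. Its irreducible representations have degree less than $s$, and every character of the complement is the restriction of a one-dimensional one. By Subsection \ref{model}, Lemma \ref{closed} applies to this graph as well.

In each case Theorem \ref{crit} gives a 2-transitive group $G$ of degree $s+1$ with $\widehat H=\Lambda$. The remaining even vertices form $\widehat{H_1}$, where $H_1$ is the two-point stabilizer. For $\widetilde{\cG_{\bm,n}}$ this shows that $H_1$ has degrees $m_i$ and order $m$. Counting walks of length two from $v_0$ to $v_i$, we see that $\Res_{H_1}\Ind_{H_1}^H1$ is the sum of the trivial representation and $n$ regular ones. Hence $H_1$ acts freely on the $mn$ remaining points, and only the identity of $G$ fixes three points. In case (3) the same conclusion, with $|H_1|=q-1$, follows from \eqref{walks}.

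We now apply Theorem \ref{groups} with $k=|H_1|$. In case (1) we have $k=s-1$. The only groups in (a) and (b) with this property are $\fS_3=L(2)$ and $\fS_4=L(3)$. So $G$ is $L(s)$ or $M(s)$, according as $H_1$ is abelian or not. In case (2) we have $k=(s-1)/2$. Apart from (d), this allows $\fA_4=PSL_2(3)$ in (a), and it allows (b) exactly when $p=2^{p-1}-1$, that is, $p=3$. In case (3) the number $s$ is even and $1<k<s-1$, which leaves only (e).
\end{proof}

\begin{remark}\label{seven}
The exception in (2) does occur. Both $PSL_2(7)$ and $A\Gamma L_1(8)$ are 2-transitive of degree 8, with point stabilizer $\Z_7\rtimes\Z_3$ and two-point stabilizer $\Z_3$. So both have principal graph $\widetilde{\cG_{(1^3),2}}$. The subfactors are not isomorphic, because the two groups have 6 and 8 irreducible representations respectively.
\end{remark}

\section{Goldman-type theorems for sharply 4-transitive groups}
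\begin{theorem}\label{thm4}
Let $(\Gamma,Y)$ be $\fS_5$, $\fA_6$ or $M_{11}$ with its sharply 4-transitive action. Every finite index inclusion $M\supset N$ with $\cG_{M\supset N}=\cG_{(\Gamma,Y)}$ is uniquely realized by $\Gamma$.
\end{theorem}

Write $|Y|=t+2$, so that $t\geq3$ and $|\Gamma|=(t+2)(t+1)t(t-1)$. Let $\Gamma_1>\Gamma_2$ be the stabilizers of one and of two points. We label the even vertices by $\widehat{\Gamma_1}\sqcup\widehat{\Gamma_2}$, and let $\sigma$ be the trivial representation of $\Gamma_2$. The graph says that $\biota\iota=1+\sigma$, that $\sigma\alpha=\Res\alpha$ for $\alpha\in\widehat{\Gamma_1}$, and that $\iota\xi=\iota\Ind\xi$ for $\xi\in\widehat{\Gamma_2}$. We do not yet know that the labels respect any other products.

Since $\Gamma_1$ and $\Gamma_2$ are 2-transitive, there are $\pi\in\widehat{\Gamma_1}$ and $\mu\in\widehat{\Gamma_2}$ with $\Ind\sigma=1+\pi$ and $\Res\pi=\sigma+\mu$. Thus
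\begin{equation}\label{rules}
\iota\sigma=\iota(1+\pi),\qquad\sigma\pi=\sigma+\mu,\qquad\sigma^2=1+\pi+\sigma+\mu,
\end{equation}
where the last identity follows from the first two by applying $\biota$. The dimensions
\[
d(\pi)=t,\qquad d(\sigma)=t+1,\qquad d(\mu)=t^2-1
\]
are distinct, so $\pi$ and $\mu$ are self-conjugate. Conjugating the second identity gives $\pi\sigma=\sigma\pi$.

We need one more vertex. The group $\Gamma_1$ is $\fS_4$, $\fA_5$ or $M_{10}$. Let $\zeta$ be an irreducible representation of it of degree $2$, $3$ or $16$ respectively. Its restriction to $\Gamma_2$ is $r\mu$, with $r=1$, $1$ or $2$. So $\sigma\zeta=r\mu$.

Our aim is to show that $\sigma$ occurs in no power of $\pi$.

\begin{lemma}\label{low}
We have $\ip{\sigma}{\pi^k}=0$ for $k\leq3$, and $1+\pi+\sigma$ is a positive element of the fusion algebra.
\end{lemma}

\begin{proof}
By \eqref{rules}, $\ip{\sigma}{\pi^2}=\ip{\sigma+\mu}{\pi}=0$, and hence $\ip{\sigma}{\pi^3}=\ip{\mu}{\pi^2}$. If the last number were positive, dimensions would force $\pi^2=1+\mu$. Then
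\[
\pi\mu=\pi(\sigma\pi-\sigma)=\sigma(\pi^2-\pi)=\sigma\mu-\mu,
\]
and so $\ip{\pi\zeta}{\mu}=\ip{\zeta}{\sigma\mu-\mu}=r$. Thus $\pi\zeta$ would contain $r\mu=\sigma\zeta$, which is impossible as $d(\pi)<d(\sigma)$. This proves the first assertion.

We have seen that $\pi^2$ contains neither $\sigma$ nor $\mu$. So Theorem \ref{ILP} applies to $\rho=\sigma$ and $S=\{1,\pi\}$. It gives a factorization $\sigma=\kappa\bar\lambda$ with $\kappa,\lambda:P\to N$ and $\kappa\bkappa=1+\pi$. The sector $\lambda\bar\lambda$ has dimension $t+1$, contains $1$, and is contained in $\bar\sigma\sigma=\sigma^2$. Therefore $\lambda\bar\lambda=1+\pi$ too, and
\[
2(1+\pi+\sigma)=(\kappa+\lambda)\overline{(\kappa+\lambda)} .
\]
By Frobenius reciprocity the right side acts on $\ell^2(\Irr(\cC))$ as $T^*T$, where $T$ is left multiplication by $\bkappa+\bar\lambda$.
\end{proof}

The elements $\sigma$ and $\pi$ of the fusion algebra are self-adjoint and commute. Let $e_y$ be their joint spectral projection for $\sigma=-1$ and $\pi=y$. Define two finitely supported measures on the real line by
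\[
\omega=\sum_y\tau(e_y)\,\delta_y,\qquad
\nu=\frac1{|\Gamma|}\sum_{g\in\Gamma,\ \fix(g)\geq2}(\fix(g)-1)\,\delta_{\fix(g)-2}.
\]
A non-identity element of $\Gamma$ has at most three fixed points. So $\nu$ is supported on $\{0,1,t\}$, and $\nu(\{t\})=(t+1)/|\Gamma|$.

\begin{lemma}\label{measure}
The measure $\omega$ is supported on algebraic integers in $[0,t]$, and it gives equal mass to Galois conjugates. For every polynomial $f$,
\begin{equation}\label{diff}
\tau(\sigma f(\pi))=\int f\,d\nu-\int f\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
If $e_y\neq0$, then $y\geq0$ by Lemma \ref{low}, and $y\leq d(\pi)=t$. Since $\sigma$ and $\pi$ act by integer matrices, $y$ is an algebraic integer and $e_y$ has algebraic coefficients in the basis $\Irr(\cC)$. An automorphism $\theta$ of $\overline\Q$, applied to these coefficients, carries $e_y$ to $e_{\theta(y)}$. So $\tau(e_{\theta(y)})=\theta(\tau(e_y))=\tau(e_y)$ by Theorem \ref{Ost}.

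Let $e=\sum_ye_y$ be the projection onto the kernel of $1+\sigma$. By \eqref{rules} we have $(1+\sigma)(\sigma-1-\pi)=0$, and so $(1-e)\pi=(1-e)(\sigma-1)$. Hence
\[
\tau(\sigma f(\pi))=\tau\bigl((1-e)\sigma f(\sigma-1)\bigr)-\tau(ef(\pi)).
\]
The last trace is $\int f\,d\omega$. The moments of $1+\sigma$ count closed walks in the graph, so by \eqref{walks} its distribution under $\tau$ is that of $\fix$ on $\Gamma$. The first trace on the right is therefore $\int f\,d\nu$.
\end{proof}

\begin{lemma}\label{all}
We have $\ip{\sigma}{\pi^k}=0$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Consider the monic quartic
\[
f(y)=(y-1)^2(y-t)^2+t^2(y-1).
\]
It vanishes at $0$ and at $1$, so
\[
\int f\,d\nu=\frac{(t+1)t^2(t-1)}{|\Gamma|}=\frac t{t+2}.
\]
Let $O\neq\{0\}$ be a Galois orbit in the support of $\omega$. Its members are positive and their product is an integer, so their arithmetic mean is at least $1$. Since $f(y)\geq t^2(y-1)$, we get $\sum_{y\in O}f(y)\geq0$. As $\omega$ is constant on each orbit and $f(0)=0$, it follows that $\int f\,d\omega\geq0$. Now Lemma \ref{low} and \eqref{diff} give
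\[
\ip{\sigma}{\pi^4}=\tau(\sigma f(\pi))\leq\frac t{t+2}<1 .
\]
The left side is a non-negative integer, so it is zero.

By \eqref{diff}, the measures $\omega$ and $\nu$ have the same moments up to order four. The polynomial $y(y-1)^2(t-y)$ is non-negative on $[0,t]$, and its integral against $\nu$ is zero. So $\omega$ is also supported on $\{0,1,t\}$. A measure on three given points is determined by its moments up to order two. Hence $\omega=\nu$, and the lemma follows from \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\cC_0$ be the fusion subcategory generated by $\pi$. By Lemma \ref{all} it does not contain $\sigma$. So for $\alpha,\beta\in\cC_0$ we have
\[
\ip{\iota\alpha}{\iota\beta}=\ip\alpha\beta+\ip{\sigma}{\beta\bar\alpha}=\ip\alpha\beta .
\]
Every odd vertex occurs in some $\iota\sigma^k=\iota(1+\pi)^k$. This proves (C1).

The vertices in $\widehat{\Gamma_2}$ have dimensions divisible by $s=t+1$. If $\alpha\in\widehat{\Gamma_1}$ is not in $\cC_0$, then $\iota\alpha=\iota\alpha'$ for some $\alpha'\in\Irr(\cC_0)$. Distinct members of $\widehat{\Gamma_1}$ give distinct odd vertices, so $\alpha'\in\widehat{\Gamma_2}$ and $s$ divides $d(\alpha')=d(\alpha)$. This proves (C2).

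By Theorem \ref{crit} the inclusion is uniquely realized by a group $G$. By \eqref{walks}, $G$ is sharply 4-transitive of degree $t+2$, and so $G=\Gamma$ by Theorem \ref{groups}.
\end{proof}

\end{document}
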